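\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RRR}{\hat{\mathbb{R}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CCC}{\hat{\mathbb{C}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Empty rectangles and two tessellations]{Empty rectangles and the two tessellations of a once-punctured-torus bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperbolic once-punctured-torus bundle gives rise to a layered triangulation $\Delta(\varphi)$ of the complex plane and to a two-colored fractal tessellation $CW(\varphi)$. Dicks and Sakuma proved that these have the same vertices and determine each other combinatorially. We give a short proof. A winding number locates the vertices of $CW(\varphi)$, and the Euclidean algorithm then describes both tessellations at once.
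\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi\in SL(2,\ZZ)$ satisfy $|\operatorname{tr}\varphi|>2$, and let $T_\varphi$ be the mapping torus of its action on $T:=(\RR^2-\ZZ^2)/\ZZ^2$. This is a hyperbolic manifold with one cusp, which we lift to $\infty\in\partial\HH^3$. Seen from $\infty$, the canonical decomposition of $T_\varphi$ is a triangulation $\Delta(\varphi)$ of $\CC$, and the fibration arranges its edges in layers. The Cannon--Thurston map of the fiber is a sphere-filling curve. If it changes color at each visit to $\infty$, it paints a second tessellation $CW(\varphi)$ of $\CC$, discovered by Cannon and Dicks \cite{CD2}.

Dicks and Sakuma \cite[Theorem 8.1]{DS} proved that the two tessellations have the same vertices, and that each determines the other, layers and colors included. Their proof starts from the explicit description of $CW(\varphi)$ in \cite{CD2}. It labels both tessellations by elliptic generators of an orbifold group, finds all coincidences among the labels, and obtains both from a third complex. Gu\'eritaud \cite{G2} extended the correspondence to Agol's veering triangulations of punctured-surface bundles. He parametrizes the circle at infinity of the fiber by paths in the singular flat metric, analyzes the Cannon--Thurston map in these terms, and matches the cells of the two tessellations with several types of rectangles. More recently, Manning, Schleimer and Segerman \cite[Theorem 13.5]{MSS} showed that a veering triangulation can be recovered from its Cannon--Thurston map even without a fibration.

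Our aim is a short proof of the full theorem of Dicks and Sakuma (Theorem \ref{main}). Modulo translation, the vertices of both tessellations are the vectors produced by the Euclidean algorithm. The layers of $\Delta(\varphi)$ are the states of the algorithm. The lines that form $CW(\varphi)$ list the vectors, alternately, in the order in which they are created and in the order in which they are discarded.

The idea that the vertices are the far corners of empty rectangles is Gu\'eritaud's \cite{G2}. The rule of joining apexes in Section \ref{sec.main} is that of \cite{DS}, and Lemma \ref{euclid} is classical continued-fraction theory. The simplification has two sources. First, we find all intersections of the lines of $CW(\varphi)$ directly from their definition, by one winding number (Lemma \ref{rectangle}). This needs neither group calculations nor a parametrization of the circle at infinity. Second, we read every layer from a single one of these lines, by formula \eqref{recipe}, so that no third complex and no cell-by-cell comparison is needed.

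We quote two theorems, both also quoted in \cite{DS}: J\o rgensen's, which identifies the canonical decomposition, and Bowditch's, on which the definition of $CW(\varphi)$ rests. We assume none of the results of \cite{CD2} on $CW(\varphi)$, not even that it is a CW-complex.

Sections \ref{sec.cover} and \ref{sec.farey} introduce the rectangles and the algorithm. Section \ref{sec.canonical} describes $\Delta(\varphi)$. Section \ref{sec.CT} recalls Bowditch's theorem, and Section \ref{sec.CW} describes $CW(\varphi)$. The main theorem is stated and proved in Section \ref{sec.main}.

\section{The punctured torus and its universal cover}\label{sec.cover}

Choose linear coordinates $(x,y)$ on $\RR^2$ in which
\[
\varphi(x,y)=\pm(tx,\,y/t),\qquad t>1.
\]
The words \emph{horizontal}, \emph{vertical} and \emph{angle} refer to these coordinates, while $\ZZ^2$ always denotes the original lattice. The eigendirections of $\varphi$ are irrational, so a horizontal or vertical line contains at most one lattice point.

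A complete hyperbolic structure of finite area on $T$, invariant under $-1$, gives a universal covering $\pr\colon\CC_+\to\RR^2-\ZZ^2$ by the upper half-plane. We call the parabolic fixed points in $\RRR$ \emph{cusps}; each lies over a lattice point. Normalize so that $\infty$ is a cusp over $0$, the translation $D(z)=z+1$ covers $-1$, and the deck transformations fixing $\infty$ are the powers of $D^2$. A deck transformation fixing $\infty$ and another cusp is trivial. Hence:
\begin{equation}\label{unique}
\text{\emph{an arc has at most one lift from $\infty$ to a given cusp $p\ne\infty$.}}
\end{equation}

Consider a ray from $0$, stopped at the next lattice point if there is one. It has one lift starting at $\infty$ for each value $\theta\in\RR$ of its polar angle. We choose the sign of $y$ so that these lifts move to the right as $\theta$ increases. Then $D$ adds $\pi$ to $\theta$.

For $m\in\ZZ$, let $r_m\subset\CC_+$ be the lift with $\theta=m\pi/2$. It covers an open half-axis, and we parametrize it by $|x|+|y|\in(0,\infty)$. For a primitive $v\in\ZZ^2$ with $x(v)>0$, let $\tilde v$ be the cusp at the end of the lift of the segment from $0$ to $v$ with $|\theta|<\pi/2$. The cusp $\tilde v+k$ lies over $(-1)^kv$, so it determines both $v$ and $k\in\ZZ$.

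\begin{definition}
For $0\ne v\in\ZZ^2$, let $R(v)$ be the closed rectangle with horizontal and vertical sides and opposite corners $0$ and $v$. It is \emph{empty} if it contains no other lattice point. Put
\[
M:=\{v\in\ZZ^2\mid x(v)>0,\ R(v)\text{ is empty}\},
\]
and divide $M$ into $M_+$ and $M_-$ according to the sign of $y$.
\end{definition}

If $R(v)$ is empty, the simply connected set $R(v)-\{0,v\}$ lifts to $\CC_+$. We call a lift a \emph{rectangle at $\infty$} if the corner $0$ lifts to $\infty$. Such a lift is determined by its diagonal. So there is exactly one rectangle at $\infty$ for each $v\in M_\pm$ and $k\in\ZZ$, and its corners other than $\infty$ are
\begin{equation}\label{corners}
\begin{gathered}
\text{the cusp }\tilde v+k,\qquad
\text{the point of $r_{2k}$ with parameter }x(v),\\
\text{the point of $r_{2k\pm1}$ with parameter }|y(v)|.
\end{gathered}
\end{equation}
We call the first the \emph{far corner} and the other two the \emph{side corners}.

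\section{The Farey tessellation and the Euclidean algorithm}\label{sec.farey}

Let $(\sigma_n)_{n\in\ZZ}$ be the Farey triangles crossed by the geodesic from the slope of the $y$-axis to the slope of the $x$-axis. The map $\varphi$ sends $\sigma_n$ to $\sigma_{n+N}$ for some fixed $N>0$.

The edge $\sigma_{n-1}\cap\sigma_n$ separates the slopes of the two axes. Its ends are therefore the slopes of a unique basis $a_n,b_n$ of $\ZZ^2$ with
\[
x(a_n)>0,\qquad x(b_n)>0,\qquad y(a_n)<0<y(b_n).
\]
The positive cone on this basis contains the positive $x$-axis, so the third vertex of $\sigma_n$ is the slope of $c_n:=a_n+b_n$. Thus the next basis is given by the Euclidean algorithm. Writing $d_n$ for the discarded vector, we have
\begin{equation}\label{step}
(a_{n+1},b_{n+1};d_n)=
\begin{cases}
(a_n,c_n;b_n)&\text{if }y(c_n)>0,\\
(c_n,b_n;a_n)&\text{if }y(c_n)<0.
\end{cases}
\end{equation}

\begin{lemma}\label{euclid}
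\begin{enumerate}[\normalfont(1)]
\item As $n$ runs through $\ZZ$, $x(c_n)$ increases strictly from $0$ to $\infty$, and $|y(d_n)|$ decreases strictly from $\infty$ to $0$.
\item Each of the sequences $(c_n)$ and $(d_n)$ lists $M$ without repetition.
\item Among the $c_j$ with $j<n$, the last in $M_-$ is $a_n$ and the last in $M_+$ is $b_n$. If $n_+$ is the first index after $n$ for which $y(c_{n_+})$ has the sign of $y(c_n)$, then $c_n=d_{n_+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{step},
\begin{gather*}
x(c_n)=x(a_n)+x(b_n)>x(c_{n-1}),\\
|y(d_n)|=|y(a_{n+1})|+|y(b_{n+1})|>|y(d_{n+1})|.
\end{gather*}
The limits follow because adding $N$ to $n$ multiplies $x$ by $t$ and $y$ by $1/t$.

(2) We claim that $a_n$ and $b_n$ are the only lattice points in the box
\[
0<x<x(c_n),\qquad y(a_n)\le y\le y(b_n).
\]
If $v=ia_n+jb_n$ lies there, the condition on $x$ shows that exactly one of $i,j$ is positive. If $i\ge1$ and $j\le0$, then $y(v)\le y(a_n)$, with equality only for $v=a_n$. The other case is symmetric. This proves the claim, and shows that $a_n,b_n\in M$.

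Conversely, given $v\in M$, choose $n$ with $x(c_{n-1})\le x(v)<x(c_n)$. Then $x(a_n),x(b_n)\le x(v)$, and the emptiness of $R(v)$ forces $y(a_n)\le y(v)\le y(b_n)$. So $v\in\{a_n,b_n\}$. Whenever $v\in\{a_j,b_j\}$, we have $x(v)<x(c_j)$ and $|y(v)|\le|y(d_j)|$. By (1), there is a first and a last such $j$. For the first, $v=c_{j-1}$; for the last, $v=d_j$. Repetitions are excluded by (1).

(3) We have just seen that every basis vector is created and later discarded. Hence both cases of \eqref{step} occur infinitely often in both directions, and (3) restates \eqref{step}.
\end{proof}

\section{The canonical decomposition and $\Delta(\varphi)$}\label{sec.canonical}

The straight arcs in the directions $a_n,c_n,b_n$ form an ideal triangulation $\tau_n$ of $T$. One passes from $\tau_{n-1}$ to $\tau_n$ by exchanging the diagonals of the parallelogram spanned by $a_n$ and $b_n$. Regard this parallelogram, with both diagonals, as an ideal tetrahedron with bottom $\tau_{n-1}$ and top $\tau_n$. The stack of these tetrahedra triangulates $T\times\RR$ and descends to the \emph{monodromy triangulation} of $T_\varphi$ (see \cite[Section 3]{G1}). The next theorem goes back to J\o rgensen \cite{J}; for a proof, see \cite{L}.

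\begin{theorem}\label{jorgensen}
The canonical decomposition of $T_\varphi$ is isotopic to the monodromy triangulation.
\end{theorem}

Let the fiber group act on $\HH^3$ by the holonomy of $T_\varphi$. The involution $-1$ is realized by an isometry of $T_\varphi$, so $D$ acts too, and we normalize it to be $z\mapsto z+1$ again. For a cusp $p$, let $\kappa(p)\in\CCC$ be the point fixed by the stabilizer of $p$. The map $\kappa$ commutes with $D$ and fixes $\infty$. It is injective, because the stabilizers of distinct cusps do not commute. Put
\[
[v]:=\kappa(\tilde v)\in\CC\qquad(v\in M).
\]
The points $[v]+k$, for $v\in M$ and $k\in\ZZ$, are pairwise distinct.

Lift the canonical decomposition to $\HH^3$. The tetrahedra with a vertex at $\infty$ project vertically to the triangulation $\Delta(\varphi)$ of $\CC$. Their vertical faces that come from $\tau_n$ project to a polygonal line $\LL_n$, the $n$th \emph{layer}. The layers cover the $1$-skeleton. Following \cite{DS}, we call a vertex of $\LL_n$ an \emph{upward apex} of $\LL_n$ if it is not on $\LL_{n-1}$, and a \emph{downward apex} if it is not on $\LL_{n+1}$. Set
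\[
u_n:=[c_n],\qquad
w_n:=\begin{cases}[b_n]&\text{if }d_n=b_n,\\ [a_n]+1&\text{if }d_n=a_n.\end{cases}
\]

\begin{proposition}\label{delta}
The vertex set of $\Delta(\varphi)$ is $[M]+\ZZ$. The successive vertices of $\LL_n$ are
\begin{equation}\label{layer}
\dots,\ [a_n],\ [c_n],\ [b_n],\ [a_n]+1,\ [c_n]+1,\ [b_n]+1,\ \dots.
\end{equation}
Its upward apexes form the set $u_n+\ZZ$, and its downward apexes the set $w_n+\ZZ$. The triangles of $\Delta(\varphi)$ are those spanned by an apex of a layer and its two neighbors in that layer.
\end{proposition}

\begin{proof}
Listed by increasing angle, the lifted edges of $\tau_n$ that start at $\infty$ end at $\dots,\tilde a_n,\tilde c_n,\tilde b_n,\tilde a_n+1,\dots$. By Theorem \ref{jorgensen}, the edge from $\infty$ to a cusp $p$ is realized in $\HH^3$ by the geodesic from $\infty$ to $\kappa(p)$. This gives \eqref{layer}. The vertex set and the apexes follow from Lemma \ref{euclid}(2) and \eqref{step}. Finally, a triangle of $\Delta(\varphi)$ is the link of a corner of a parallelogram. Its vertices come from the diagonal at that corner, which gives an apex, and from the two sides next to it. Every apex arises in this way.
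\end{proof}

\section{The fibers of the Cannon--Thurston map}\label{sec.CT}

A \emph{leaf} is a component of the preimage in $\CC_+$ of a horizontal or vertical line. The map $\pr$ sends it homeomorphically onto a whole line or onto an open ray from a lattice point. In the second case the leaf is a \emph{leg}, and the cusp at which it starts is its \emph{head}. For a leaf $\lambda$, put $\lambda^*:=\lambda$ if $\lambda$ is horizontal, and let $\lambda^*$ be the complex conjugate of $\lambda$ if $\lambda$ is vertical. Every leaf has two endpoints in $\RRR$. The legs with head $\infty$ are the $r_m$, and their other endpoints form a strictly increasing sequence in $\RR$.

By McMullen \cite{Mc}, $\kappa$ extends to a continuous surjection $\RRR\to\CCC$, the \emph{Cannon--Thurston map}. Bowditch \cite{B} determined its fibers. We use his theorem in the following form (see \cite[Appendix]{CD1}, and \cite[Section 6]{DS}, where it is recalled together with the facts just stated).

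\begin{theorem}[Bowditch]\label{bowditch}
The Cannon--Thurston map extends to a continuous surjection $q\colon\CCC\to\CCC$ that commutes with $D$ and has the following fibers:
\begin{enumerate}[\normalfont(i)]
\item for each cusp $p$, the union of the closures of the $\lambda^*$, where $\lambda$ runs over the legs with head $p$;
\item the closure of $\lambda^*$, for each leaf $\lambda$ that is not a leg;
\item the remaining single points of $\RRR$.
\end{enumerate}
\end{theorem}

\section{The tessellation $CW(\varphi)$}\label{sec.CW}

For $z\in r_m$, put $\gamma(z):=q(\bar z)$ if $m$ is even, and $\gamma(z):=q(z)$ if $m$ is odd. Equivalently, $\gamma(z)$ is the point $q(\lambda_z^*)$, where $\lambda_z$ is the leaf through $z$ perpendicular to $r_m$.

\begin{definition}[Cannon--Dicks \cite{CD2}; see {\cite[Section 7]{DS}}]
Put
\[
\partial_m:=\gamma(r_m),\qquad V_m:=\partial_m\cap\partial_{m+1}.
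\]
The vertices of $CW(\varphi)$ are the points of the sets $V_m$. Its edges are the arcs into which they cut the $\partial_m$, and its open faces are the components of $\CC-\bigcup_m\partial_m$. The points of $V_m$, and the open faces between $\partial_m$ and $\partial_{m+1}$, are \emph{white} if $m$ is even and \emph{gray} if $m$ is odd.
\end{definition}

The next lemma is the heart of the proof.

\begin{lemma}\label{rectangle}
Distinct points $z,z'\in\bigcup_m r_m$ satisfy $\gamma(z)=\gamma(z')$ if and only if they are the side corners of a rectangle at $\infty$. The common value is then $\kappa(p)$, where $p$ is the far corner.
\end{lemma}

\begin{proof}
For such corners, $\lambda_z$ and $\lambda_{z'}$ are legs with head $p$, so $\gamma(z)=\kappa(p)=\gamma(z')$.

Conversely, suppose that $\gamma(z)=\gamma(z')$. A leaf projects injectively into a line, and that line meets the perpendicular axis only once. Hence $\lambda_z\ne\lambda_{z'}$. By Theorem \ref{bowditch}, these two leaves are legs with a common head $p$. It lies over a lattice point $v$, and $v\neq0$ because the line containing $\pr(\lambda_z)$ misses $0$.

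Let $\alpha$ be the arc that runs from $\infty$ to $z$ along the ray $r_m$ containing $z$, and then to $p$ along $\lambda_z$. Define $\alpha'$ likewise. Each projects onto one of the two halves of $\partial R(v)$ joining $0$ to $v$. By \eqref{unique}, they project onto different halves.

Take small disks about $0$ and $v$ that contain no other lattice point, and shortcut $\alpha\cup\alpha'$ near $\infty$ and near $p$ within the preimages of these disks. The result is a loop in $\CC_+$, so its projection is null-homotopic in $\RR^2-\ZZ^2$. But this projection winds once around any lattice point in the interior of $R(v)$. Hence there is no such point. Each side of $R(v)$ already contains $0$ or $v$, and so contains no further lattice point. Thus $R(v)$ is empty. Its lift along $\alpha$ is a rectangle at $\infty$, and by \eqref{unique} the rest of the boundary of this lift is $\alpha'$.
\end{proof}

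\begin{proposition}\label{lines}
\begin{enumerate}[\normalfont(1)]
\item Each $\partial_m$ is a properly embedded line in $\CC$. Also, $\partial_{m+2}=\partial_m+1$, and $\partial_m\cap\partial_{m'}=\emptyset$ if $|m-m'|>1$.
\item $V_{2k}=[M_+]+k$ and $V_{2k-1}=[M_-]+k$.
\item The successive vertices of $\partial_{2k}$ are $(u_n+k)_{n\in\ZZ}$, and those of $\partial_{2k+1}$ are $(w_n+k)_{n\in\ZZ}$. Both sequences tend to $\infty$ as $n\to\pm\infty$.
\item Direct each line by increasing $n$. Then $\partial_m$ and $\partial_{m+1}$ list $V_m$ as the same bi-infinite sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
No $\lambda_z$ is a leg with head $\infty$, so $\gamma$ takes values in $\CC$. Both endpoints of $r_m$ lie in $q^{-1}(\infty)$, so $\gamma\colon r_m\to\CC$ is proper. By Lemma \ref{rectangle} and \eqref{corners}, $\gamma$ identifies only points of consecutive rays. Since $q$ commutes with $D$, this proves (1). The same two statements give (2), and show that a vertex in $[v]+\ZZ$ has parameter $x(v)$ on its even line and $|y(v)|$ on its odd line. Now (3) follows from Lemma \ref{euclid}(1),(2). Part (4) holds because $c_n=d_{n_+}$, and $n\mapsto n_+$ is increasing on the indices belonging to either sign of $y(c_n)$.
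\end{proof}

It remains to check that the faces are the expected ones. This is plane topology.

\begin{lemma}\label{faces}
The closed faces between $\partial_m$ and $\partial_{m+1}$ are the disks bounded by the two arcs, one on each line, that join two consecutive points of $V_m$. These are all the faces, and $CW(\varphi)$ is a CW-decomposition of $\CC$.
\end{lemma}

\begin{proof}
Let $J_m$ be the union of $r_m$, its complex conjugate and their real endpoint. The $J_m$ are disjoint lines, $|\Im z|\to\infty$ at both ends of each, and $J_{m+2}=J_m+1$. So they form a locally finite family and cut $\CC$ into strips. We have $q(J_m)=\partial_m\cup\{\infty\}$. The preimage under $q$ of a compact subset of $\CC$ is a compact subset of $\CC$, so the family $(\partial_m)$ is locally finite too.

Since $q$ is a closed surjection with connected fibers, preimages of connected sets are connected. Hence the preimage of each of the two components of $\CC-\partial_m$ lies on one side of $J_m$. Both sides occur, because $\partial_{m-2}$ and $\partial_{m+2}$ miss $\partial_m$. Name the components $U_m^-$ and $U_m^+$ according as the preimage lies to the left or to the right of $J_m$. Then $\partial_k$ misses $U_m^-$ for $k\ge m$, and misses $U_m^+$ for $k\le m$. Moreover, $\CC-\bigcup_k\partial_k$ is the disjoint union of the open sets $W_m:=U_m^+\cap U_{m+1}^-$, the regions between consecutive lines.

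Let $C$ be a Jordan curve formed by two arcs as in the statement. The connected unbounded sets $U_m^-$ and $U_{m+1}^+$ miss $C$, so the inside of $C$ misses their closures. It is therefore a component of $W_m$. Conversely, any component of $W_m$ has a frontier point outside $V_m$, since a closed discrete set does not separate the plane. This point lies on some such $C$. Near it, $W_m$ is a half-disk, by the Schoenflies theorem. So the component meets the inside of $C$, and hence equals it.
\end{proof}

\section{The main theorem and its proof}\label{sec.main}

As in \cite{DS}, the \emph{combinatorial structure} of $CW(\varphi)$ is its class under $D$-equivariant cellular isomorphisms that preserve colors. That of $(\Delta(\varphi),\{\LL_n\})$ is its class under $D$-equivariant simplicial isomorphisms that preserve the layers, up to adding a constant to their indices.

\begin{theorem}[Dicks--Sakuma]\label{main}
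The tessellations $CW(\varphi)$ and $\Delta(\varphi)$ have the same vertex set in $\CC$. The combinatorial structures of the colored $\langle D\rangle$-CW-complex $CW(\varphi)$ and of the layered $\langle D\rangle$-simplicial complex $(\Delta(\varphi),\{\LL_n\})$ can each be recovered from the other.
\end{theorem}

The two rules of recovery are set in italics below.

\begin{proof}
By Propositions \ref{delta} and \ref{lines}(2), both vertex sets equal $[M]+\ZZ$.

\medskip
\noindent\textbf{From $\Delta(\varphi)$ to $CW(\varphi)$.}
By \eqref{layer}, the neighbors of $u_{n+1}$ in $\LL_{n+1}$ are $[a_{n+1}]$ and $[b_{n+1}]$. Exactly one of them is an upward apex of $\LL_n$, namely $u_n$, and it is white precisely when it is $[b_{n+1}]$. In both cases of \eqref{step}, the neighbors of $w_n$ in $\LL_n$ are $[b_{n+1}]$ and $[a_{n+1}]+1$. Exactly one of them is a downward apex of $\LL_{n+1}$, namely $w_{n+1}$. By Proposition \ref{lines} and Lemma \ref{faces}, the following rule therefore produces $CW(\varphi)$, with its action of $D$.

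\smallskip
\textit{For every $n$, join each upward apex of $\LL_{n+1}$ to its neighbor in $\LL_{n+1}$ that is an upward apex of $\LL_n$. Color that neighbor white if it comes after the apex, in the direction in which $D$ shifts $\LL_{n+1}$, and gray otherwise. With a separate set of edges, join each downward apex of $\LL_n$ to its neighbor in $\LL_n$ that is a downward apex of $\LL_{n+1}$. The first set of edges forms the even lines, and the second the odd lines. For any two consecutive common vertices of an even line and an odd line, attach a disk of their color along the two paths between them.}

\medskip
\noindent\textbf{From $CW(\varphi)$ to $\Delta(\varphi)$.}
The vertices of the directed line $\partial_0$ are the points $u_n=[c_n]$, in order. By Lemma \ref{euclid}(3), the last gray vertex before $u_n$ is $[a_n]$, and the last white one is $[b_n]$. So Proposition \ref{delta} becomes the following rule.

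\smallskip
\textit{Number the vertices of the directed line $\partial_0$ consecutively as $u_n$. Let $u_n^-$ and $u_n^+$ be the last gray vertex and the last white vertex before $u_n$. The $n$th layer is the path}
\begin{equation}\label{recipe}
\dots,\ u_n^-,\ u_n,\ u_n^+,\ Du_n^-,\ Du_n,\ Du_n^+,\ \dots.
\end{equation}
\textit{Take the union of the layers, and span a triangle on each apex of each layer and its two neighbors in that layer.}
\smallskip

We must still find the directed line $\partial_0$ from the combinatorial structure alone. Let $K_m$ be the union of $V_m$ and the open faces between $\partial_m$ and $\partial_{m+1}$. By Proposition \ref{lines} and Lemma \ref{faces}, the $K_m$ are the components of the white set and of the gray set. The white ones are permuted transitively by $\langle D\rangle$, so any of them may serve as $K_0$. Then $K_{-1}$ is the gray component that borders both $K_0$ and $D^{-1}K_0$, and $\partial_0$ consists of the edges that border both $K_{-1}$ and $K_0$.

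As for the direction, let $\dots<n_0<n_1<\dots$ be the indices of the white vertices $u_n$, and put $g_i:=n_{i+1}-n_i$. By Lemma \ref{euclid}(3), $u_{n_i}=w_{n_{i+1}}$. So the face of $K_0$ from $u_{n_i}$ to $u_{n_{i+1}}$ has $g_i$ edges on $\partial_0$ and $g_{i+1}$ edges off it. Thus, in the correct direction, \textit{each face of $K_0$ has as many edges off $\partial_0$ as the next face has on $\partial_0$.} If the opposite direction also has this property, then $g_{i+1}=g_{i-1}$ for all $i$. In that case the reflection $n\mapsto n_0+n_1-n$ preserves the colors of the $u_n$, and \eqref{recipe} gives isomorphic layered $\langle D\rangle$-complexes for the two directions. Hence any direction with the stated property will do.
\end{proof}

\begin{remark}
The proof also describes the edges of $\Delta(\varphi)$ without reference to $D$. Every edge of $\LL_n$ contains an apex of $\LL_n$, and we have listed the neighbors of the apexes. So each vertex is joined to the last earlier vertex of each color on its even line, and to the first later vertex of each color on its odd line, and all edges arise in this way. Read inside a single face of $CW(\varphi)$, this is the rule for drawing diagonals given in \cite[Section 8]{DS} and \cite[Theorem 1.3]{G2}.
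\end{remark}

\begin{thebibliography}{MSS}

\bibitem[B]{B} B. H. Bowditch, \emph{The Cannon--Thurston map for punctured-surface groups}, Math. Z. \textbf{255} (2007), 35--76.

\bibitem[CD1]{CD1} J. W. Cannon and W. Dicks, \emph{On hyperbolic once-punctured-torus bundles}, Geom. Dedicata \textbf{94} (2002), 141--183.

\bibitem[CD2]{CD2} J. W. Cannon and W. Dicks, \emph{On hyperbolic once-punctured-torus bundles II: fractal tessellations of the plane}, Geom. Dedicata \textbf{123} (2006), 11--63.

\bibitem[DS]{DS} W. Dicks and M. Sakuma, \emph{On hyperbolic once-punctured-torus bundles III: comparing two tessellations of the complex plane}, Topology Appl. \textbf{157} (2010), 1873--1899. Numbering as in arXiv:0811.1678.

\bibitem[G1]{G1} F. Gu\'eritaud, \emph{On canonical triangulations of once-punctured torus bundles and two-bridge link complements}, with an appendix by D. Futer, Geom. Topol. \textbf{10} (2006), 1239--1284.

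\bibitem[G2]{G2} F. Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. \textbf{9} (2016), 957--983. Numbering as in arXiv:1506.03387.

\bibitem[J]{J} T. J\o rgensen, \emph{On pairs of once-punctured tori}, in: Kleinian groups and hyperbolic 3-manifolds, London Math. Soc. Lecture Note Ser. \textbf{299}, Cambridge Univ. Press, 2003, 183--207.

\bibitem[L]{L} M. Lackenby, \emph{The canonical decomposition of once-punctured torus bundles}, Comment. Math. Helv. \textbf{78} (2003), 363--384.

\bibitem[MSS]{MSS} J. F. Manning, S. Schleimer and H. Segerman, \emph{From veering triangulations to convergence actions and back again}, arXiv:2609.14598 (2026).

\bibitem[Mc]{Mc} C. T. McMullen, \emph{Local connectivity, Kleinian groups and geodesics on the blowup of the torus}, Invent. Math. \textbf{146} (2001), 35--91.

\end{thebibliography}

\end{document}
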